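\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\MISR}{\textsf{MISR}}
\newcommand{\SAP}{\textsf{SAP}}
\newcommand{\UFP}{\textsf{UFP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\QP}{\mathsf{QP}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On Approximating Maximum Independent Set\\ of Sliding Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

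\begin{document}
\maketitle

\begin{abstract}
We study the variant of Maximum Independent Set of Rectangles in which each rectangle has a fixed horizontal extent but may slide vertically inside a strip. This is the Storage Allocation Problem (\SAP). If the rectangles cannot move, there is a quasi-polynomial time approximation scheme. If they may be cut into vertical slices that move independently, there is a polynomial-time approximation scheme. For \SAP\ itself the best known approximation factors are close to $2$, and it has been open whether an approximation scheme exists.

We prove that none exists unless $\NP$ has quasi-polynomial time algorithms. Under this assumption, there is a constant $\eps_0>0$ such that no quasi-polynomial time algorithm achieves a $(1-\eps_0)$-approximation for \SAP, even with uniform capacities. The main step is a hardness result of independent interest: Maximum Independent Set remains hard to approximate on graphs whose edges are covered by a constant number of increasing maps.
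\end{abstract}

\section{Introduction}

Maximum Independent Set of Rectangles (\MISR) asks for a largest, or heaviest, set of pairwise disjoint members in a family of axis-parallel rectangles. Adamaszek and Wiese~\cite{AW13} found a quasi-polynomial time approximation scheme (QPTAS) for it. Chuzhoy and Ene~\cite{CE16} reduced the running time in the unweighted case to $n^{O((\log\log n/\eps)^4)}$. Both algorithms rest on one principle: an optimal solution can be cut along a simple curve at a small loss, and the two sides can then be solved separately. Schemes of this kind now exist for polygons~\cite{AHW19} and for all graphs that exclude an induced minor~\cite{BC26}. There is also one for rectangles that may be translated freely inside a square, when the input numbers are quasi-polynomially bounded~\cite{AW15}. It is natural to ask which rectangle packing problems lie beyond the reach of such schemes.

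A standard motivation for \MISR\ is resource allocation. There a rectangle is a request for a contiguous range of memory addresses, or of frequencies, during a time interval. A request typically says how much it needs and when, and leaves the addresses open. This leads to the \emph{Storage Allocation Problem} (\SAP). We are given a horizontal strip of height $U$ and a set of rectangles, each with a fixed horizontal extent, a height and a weight. We must select rectangles of maximum total weight and choose their vertical positions, so that they lie in the strip and do not overlap. In the general form of the problem the height of the strip varies along its length. We only use the \emph{uniform} form just described, which makes our lower bound stronger.

\SAP\ lies between two problems that have approximation schemes. Fixing the vertical positions gives \MISR. Allowing each rectangle to be cut into vertical slices that slide independently gives Unsplittable Flow on a Path (\UFP), which has a polynomial-time approximation scheme (PTAS)~\cite{GMW22}. No PTAS or QPTAS is known for \SAP, and to our knowledge neither had been ruled out. In this paper we rule out both.

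\paragraph{Other related work.}
For \MISR, the first constant-factor approximation in polynomial time is due to Mitchell~\cite{Mit21}. The best published factor is $2+\eps$~\cite{GKMMPW21,GRR26}. For two-dimensional knapsack with rotations and unit weights there is a PTAS~\cite{KKW26}.

For \SAP, constant-factor approximations were obtained in~\cite{BBFNS01,BBCR09} for uniform capacities and in~\cite{BBR17} for general capacities. M\"omke and Wiese gave a $(2+\eps)$-approximation in general~\cite{MW15} and a $(63/32+\eps)$-approximation in the uniform case~\cite{MW20}. They also gave a quasi-polynomial time $(1+\eps)$-approximation for quasi-polynomially bounded inputs, provided that the algorithm may exceed the capacities by a factor of $1+\eps$~\cite{MW20}. If all rectangles have small height compared with $U$, the contiguity requirement costs almost nothing~\cite{BKKRT04}. Our instances accordingly combine very high rectangles with very thin ones, and depend on exact fits.

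\paragraph{Our Results and Techniques.}
Let $\QP$ be the class of problems solvable in deterministic time $2^{\poly\log n}$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a constant $\eps_0>0$ such that, unless $\NP\subseteq\QP$, no quasi-polynomial time algorithm computes a $(1-\eps_0)$-approximate solution to \SAP. This holds for uniform instances in which all but a constant number of rectangles have weight $1$.
\end{theorem}

The reason why cutting fails for \SAP\ also suggests the reduction. A curve splits a \emph{solution} into two parts, but it does not split the \emph{input}, since a rectangle may be placed on either side. We use a constant number of heavy rectangles to divide the strip into horizontal corridors. Each corridor holds a nested family of long rectangles, called wires, whose heights grow geometrically as their lengths decrease. Near an end of a wire, the other wires of its corridor are too thin to matter, so a tightly fitting rectangle can detect whether this one wire is present. A rectangle that may be placed in either of two corridors then detects whether at least one of two wires is absent. This is the constraint that an edge imposes on an independent set.

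Each wall between corridors must carry a constant fraction of the total weight, so we can afford only a constant number of corridors. The wires of one corridor are nested, so they connect positions in an order-preserving way. As a result, we can encode the graphs whose edges are covered by a constant number $\Delta$ of increasing maps on the vertex set. We call them \emph{$\Delta$-monotone}. The known way to obtain such a layout subdivides every edge a logarithmic number of times~\cite{DW05}, which destroys a constant gap. Most of our work goes into avoiding this loss. Below, $\alpha(G)$ is the size of a largest independent set in $G$.

\begin{theorem}\label{thm:monotone}
There are constants $\Delta$ and $\eta>0$, and a quasi-polynomial time algorithm that maps a 3CNF formula $\varphi$ to a $\Delta$-monotone graph $G$ and an integer $K$, with $|V(G)|\le 2^{11}K$, such that:
\begin{itemize}
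\item if $\varphi$ is satisfiable, then $\alpha(G)\ge K$; and
\item otherwise, $\alpha(G)\le(1-\eta)K$.
\end{itemize}
\end{theorem}

A $\Delta$-monotone graph has maximum degree at most $2\Delta$ and queue number at most $\Delta$. So Theorem~\ref{thm:monotone} also excludes a QPTAS for Maximum Independent Set when both parameters are bounded. Hardness for graphs of bounded twin-width, a related class, was recently shown in~\cite{BDD26}.

To prove Theorem~\ref{thm:monotone}, we first build a PCP in which every test reads positions $z+a_1,\dots,z+a_{11}$, where $z$ is uniform and the shifts $a_i$ do not depend on $z$. We then lift it from $\F_2^m$ to a large torus, where a small shift preserves the lexicographic order almost everywhere. This gives a constant gap, but with an unbounded number of increasing maps. Finally, we place the tests with different shifts in different layers, and tie the layers together with a monotone expander of Bourgain and Yehudayoff~\cite{BY13}. All shifts then merge into a constant number of increasing maps.

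Several ingredients are borrowed. Routing a constraint system through a fixed network comes from Polishchuk and Spielman~\cite{PS94}, and was combined with repetition by Dinur and Meir~\cite{DM11}. The quadratic Hadamard encoding is from~\cite{ALMSS98}. The graph of accepting answers is from~\cite{FGLSS96}, and the use of expanders to enforce consistency is from~\cite{PY91}. Dvir and Wigderson~\cite{DvW10} observed that replacement products can preserve monotonicity. Dujmovi\'c, Sidiropoulos and Wood~\cite{DSW16} used monotone expanders to lay out expanders with a constant number of nested families of edges. Our contributions are to combine these into a constant-gap reduction to monotone graphs, and to encode such graphs exactly by sliding rectangles.

\paragraph{Future directions.}
We do not settle the question of Chuzhoy and Ene~\cite{CE16}, whether \MISR\ with fixed positions has a PTAS. Our reduction needs the freedom to slide. It also takes quasi-polynomial time, so we do not exclude a PTAS for \SAP\ under $\mathsf{P}\ne\NP$ alone; a polynomial-time version of Theorem~\ref{thm:monotone} would do so. The constant $\eps_0$ is tiny. Finally, our instances use exponentially large heights, written in binary, and a few large weights. Polynomially bounded heights and unit weights are not covered.

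\paragraph{Organization.}
Section~\ref{sec:prelim} collects definitions and known results. Section~\ref{sec:shift} constructs the PCP, and Section~\ref{sec:monotone} proves Theorem~\ref{thm:monotone}. Section~\ref{sec:sap} gives the reduction to \SAP\ and proves Theorem~\ref{thm:main}. It can be read directly after Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. The standard basis of $\F_2^d$ is $e_1,\dots,e_d$, and $e_0=0$.

\paragraph{Packings.}
We view the strip as a sequence of \emph{columns} of height $U$. Each rectangle $R$ covers a given interval of columns, and has an integer height $h(R)$ and an integer weight. A \emph{packing} selects some rectangles and gives each a real position $y(R)\in[0,U-h(R)]$. If two selected rectangles cover a common column, their open intervals $(y(R),y(R)+h(R))$ must be disjoint. The maximum weight of a packing is denoted by $\opt$.

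\paragraph{Monotone Graphs.}
\begin{definition}
A set of ordered pairs of integers is \emph{increasing} if any two of its pairs can be named $(u,v)$ and $(u',v')$ so that $u<u'$ and $v<v'$. A \emph{$\Delta$-monotone graph} is a loopless graph on a vertex set $[M]$, given together with an orientation of its edges and a partition of the oriented edges into $\Delta$ increasing sets. Parallel edges are allowed.
\end{definition}

\begin{theorem}[Bourgain and Yehudayoff~\cite{BY13}]\label{thm:expander}
There are constants $D$ and $c>0$ such that, for every sufficiently large $n$, one can construct in time $\poly(n)$ strictly increasing partial maps $\psi_1,\dots,\psi_D$ from $[n]$ to $[n]$ with the following property. For every $A\subseteq[n]$ with $|A|\le n/2$, we have $\bigl|\bigcup_j\psi_j(A)\bigr|\ge(1+c)|A|$.
\end{theorem}

\paragraph{Tools for the PCP.}
We use four standard results.

\begin{theorem}[PCP theorem~\cite{AS98,ALMSS98}, in the form of~\cite{Fei98}]\label{thm:pcp}
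There are a constant $\gamma>0$ and a polynomial-time algorithm that maps a 3CNF formula $\varphi$ to a formula $\varphi'$ with exactly three literals per clause and at most five occurrences of each variable. If $\varphi$ is satisfiable, so is $\varphi'$. Otherwise every assignment violates at least a $\gamma$-fraction of the clauses of $\varphi'$.
\end{theorem}

\begin{theorem}[Bene\v{s}~\cite{Ben65}]\label{thm:benes}
Given a permutation $\pi$ of $\F_2^d$, one can compute in time $2^{O(d)}$ permutations $\sigma_1,\dots,\sigma_{2d-1}$ with $\pi=\sigma_1\circ\dots\circ\sigma_{2d-1}$, such that $\sigma_\ell(x)\in\{x,\ x+e_{\min\{\ell,2d-\ell\}}\}$ for all $\ell$ and $x$.
\end{theorem}

\begin{theorem}[Parallel repetition~\cite{Raz98,Hol09}]\label{thm:rep}
If a two-prover game has value at most $1-\delta$ and its answers have at most $b$ bits, then its $k$-fold parallel repetition has value at most $2^{-\Omega(\delta^3k/b)}$.
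\end{theorem}

\begin{theorem}[Linearity test~\cite{BLR93,BCHKS96}]\label{thm:blr}
Let $g:\F_2^N\to\F_2$, and suppose that $g(x)+g(y)\ne g(x+y)$ for a $\delta$-fraction of the pairs $(x,y)$. Then $g$ differs from some linear function on at most a $\delta$-fraction of $\F_2^N$.
\end{theorem}

\paragraph{Two Gadgets.}
The next two statements are elementary, and are proved in the Appendix. The first goes back to Poljak~\cite{Pol74}.

\begin{claim}\label{claim:subdivide}
Let $G'$ be obtained from a loopless graph $G$ by replacing every edge with a path that has four inner vertices. Then $\alpha(G')=\alpha(G)+2|E(G)|$.
\end{claim}

\begin{lemma}\label{lem:rigid}
Let $h_1,\dots,h_r\ge2$ be integers with sum $U$. One can efficiently construct at most $5r$ rectangles in a strip of height $U$, whose last column is covered by exactly $r$ of them, $R_1,\dots,R_r$, with $h(R_i)=h_i$, such that:
\begin{itemize}
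\item all the rectangles can be packed together; and
\item in every such packing, $R_1,\dots,R_r$ appear in this order, either from bottom to top or from top to bottom.
\end{itemize}
\end{lemma}

\section{A PCP Whose Queries Are Shifts}\label{sec:shift}

\begin{definition}
A \emph{shift system} over a finite abelian group $\Gamma$ consists of a finite set $T$, eleven distinct \emph{shifts} $a_1(r),\dots,a_{11}(r)\in\Gamma$ for each $r\in T$, and a set $\Phi_{r,z}\subseteq\{0,1\}^{11}$ for each $(r,z)\in T\times\Gamma$. The pairs $(r,z)$ are called \emph{tests}. A function $f:\Gamma\to\{0,1\}$ \emph{passes} the test $(r,z)$ if
\[
\bigl(f(z+a_1(r)),\dots,f(z+a_{11}(r))\bigr)\in\Phi_{r,z}.
\]
The \emph{value} of the system is the largest fraction of tests passed by one function.
\end{definition}

The accepted answers may depend on $z$ in any way, but the shifts may not.

\subsection{A Shift System over $\F_2^m$}

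\begin{lemma}\label{lem:cube}
Given a 3CNF formula $\varphi$ of size $n$, one can construct in time $2^{\poly\log n}$ a shift system over $\F_2^m$, with $m=\poly\log n$. Its value is $1$ if $\varphi$ is satisfiable, and at most $1-1/96$ otherwise.
\end{lemma}

\begin{proof}
We proceed in four steps.

\smallskip\noindent\textbf{Step 1: three permutations.}
Let $\varphi'$ be the formula from Theorem~\ref{thm:pcp}, and let $n'$ be its number of clauses. Let $2^d$ be the least power of two that is at least $3n'$, so that $d=O(\log n)$. Identify the $3n'$ occurrences of variables with distinct points of $\F_2^d$. Let $\pi_1$ cycle through the occurrences of each variable, let $\pi_2$ cycle through the three occurrences in each clause, and let $\pi_3=\pi_2\circ\pi_2$. All three permutations fix the unused points.

For $b:\F_2^d\to\{0,1\}$, call an occurrence $x$ \emph{satisfied} if $b(x)=b(\pi_1x)$ and the values $b(x),b(\pi_2x),b(\pi_3x)$ satisfy the clause containing $x$. Unused points are always satisfied. If $\varphi$ is satisfiable, then some $b$ satisfies all points.

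Suppose that $\varphi$ is unsatisfiable, and fix any $b$. Give each variable the value of its first occurrence. Every violated clause of $\varphi'$ contains a variable that has an unsatisfied occurrence. Each variable lies in at most five clauses. Hence at least $\gamma n'/5\ge\gamma2^d/30$ points are unsatisfied.

\smallskip\noindent\textbf{Step 2: routing on the hypercube.}
Write $\pi_i=\sigma_{i,1}\circ\dots\circ\sigma_{i,2d-1}$ as in Theorem~\ref{thm:benes}. A \emph{labeling} gives each point $x$ a \emph{symbol}, which consists of a bit $b(x)$ and bits $b_{i,\ell}(x)$ for $i\in[3]$ and $\ell\in[2d-1]$. We put $b_{i,0}=b$. The condition $C_x$ requires that
\[
b_{i,\ell}(x)=b_{i,\ell-1}(\sigma_{i,\ell}(x))\qquad\text{for all $i$ and $\ell$},
\]
and that $x$ is satisfied when $b_{i,2d-1}(x)$ is used in place of $b(\pi_ix)$ for $i\in[3]$. This condition involves only the symbols at $x+e_0,\dots,x+e_d$. It is described by $O(d)$ \emph{control bits}: for each $(i,\ell)$, whether $\sigma_{i,\ell}(x)=x$, and the truth table of a predicate on four bits.

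If $\varphi$ is satisfiable, then some labeling meets all conditions. Otherwise, consider any labeling, and let $B$ be the set of points $x$ at which $C_x$ fails. The equality $b_{i,2d-1}(x)=b(\pi_ix)$ follows from the conditions at the $2d-1$ points $x$, $\sigma_{i,2d-1}(x)$, $\sigma_{i,2d-2}(\sigma_{i,2d-1}(x))$, and so on. Each of these is the image of $x$ under a permutation. So for each $i$ the equality fails for at most $(2d-1)|B|$ points $x$. It follows that $b$ leaves at most $|B|+3(2d-1)|B|\le6d|B|$ points unsatisfied. By Step~1, $|B|\ge\gamma2^d/(180d)$.

\smallskip\noindent\textbf{Step 3: repetition.}
Consider the following game. The verifier picks $x\in\F_2^d$ and $j\in\{0,\dots,d\}$ uniformly. The first prover receives $x$ and returns $d+1$ symbols, indexed $0,\dots,d$. The second prover receives $x+e_j$ and returns one symbol. The verifier accepts if the first answer, read as the symbols at $x+e_0,\dots,x+e_d$, satisfies $C_x$, and its $j$th symbol equals the second answer.

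A strategy of the second prover is a labeling. If this labeling fails $C_x$, then the verifier rejects $x$ for at least one $j$. So when $\varphi$ is unsatisfiable, the game has value $1-\Omega(1/d^2)$. The answers have $O(d^2)$ bits. By Theorem~\ref{thm:rep}, there is $k=O(d^8)$ for which the $k$-fold repetition then has value at most $1/2$.

In the repeated game the verifier picks $X=(x_1,\dots,x_k)\in\F_2^{dk}$ and $J=(j_1,\dots,j_k)$. The two questions are $X$ and $X+E_J$, where $E_J=(e_{j_1},\dots,e_{j_k})$.

\smallskip\noindent\textbf{Step 4: encoding.}
Fix a circuit of $\poly(d)$ AND and NOT gates that receives an answer of the first prover and the control bits of $k$ conditions, and checks that the answer satisfies these conditions. The circuit does not depend on $X$. Let $u\in\F_2^N$ list the values of its inputs and gates. Write one equation for each gate, one equation setting the output to $1$, and one equation setting each control input to its value for $C_{x_1},\dots,C_{x_k}$. Since $u_i^2=u_i$, the equations have the form
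\begin{equation}\label{eq:quadratic}
\ip{Q_i}{uu^{\top}}=\rho_i(X),\qquad i=1,\dots,N',
\end{equation}
where $\ip{\cdot}{\cdot}$ is the entrywise inner product over $\F_2$. The matrices $Q_i\in\F_2^{N\times N}$ do not depend on $X$. Let $P_J$ be the linear map that extracts from $u$ the $j_1$th symbol of the first of the $k$ answers, the $j_2$th symbol of the second, and so on. We write $P_0$ when $J=(0,\dots,0)$.

Our group is $\Gamma=\F_2^{dk}\times\F_2^{N\times N}$. For $f:\Gamma\to\F_2$, a point $z=(X,\xi)$ and a matrix $A$, put
\[
\partial_A(z)=f(X,\xi)+f(X,\xi+A).
\]
An element of $T$ is a tuple $(A,A',p,p',\lambda,J,v)$. Here $A,A'\in\F_2^{N\times N}$, $p,p'\in\F_2^N$, $\lambda\in\F_2^{N'}$, $J\in\{0,\dots,d\}^k$, and $v$ is a vector of the same length as $P_Ju$. The test at $z=(X,\xi)$ is passed if all of the following hold:
\begin{align}
\partial_A(z)+\partial_{A'}(z)&=\partial_{A+A'}(z),\tag{T1}\\
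\partial_{\diag(p)}(z)\cdot\partial_{\diag(p')}(z)&=\partial_{pp'^{\top}}(z),\tag{T2}\\
\partial_{\sum_i\lambda_iQ_i}(z)&=\textstyle\sum_i\lambda_i\rho_i(X),\tag{T3}\\
\partial_{\diag(P_J^{\top}v)}(z)&=\partial_{\diag(P_0^{\top}v)}\bigl(z+(E_J,0)\bigr).\tag{T4}
\end{align}
Besides $f(z)$, these checks read $3$, $3$, $1$ and $3$ values of $f$. All eleven positions are shifts of $z$ by amounts that do not depend on $z$. If some shifts coincide, we merge them and add new shifts whose answers are ignored. This is a shift system with $m=dk+N^2$, and it can be written down in time $2^{\poly(d)}$.

Suppose that $\varphi$ is satisfiable. Take a labeling that meets all conditions, and let $u(X)$ list the values in the circuit for the corresponding answer to $X$. For $f(X,\xi)=\ip{\xi}{u(X)u(X)^{\top}}$ we have $\partial_A(z)=\ip{A}{u(X)u(X)^{\top}}$, and all four checks always hold.

Now suppose that $\varphi$ is unsatisfiable, and that $f$ fails a $\delta$-fraction of the tests. Let $\delta_X$ be the probability that (T1) fails, given $X$. The average of $\delta_X$ is at most $\delta$. For some $\xi$, the function $A\mapsto\partial_A(X,\xi)$ fails the linearity test with probability at most $\delta_X$. By Theorem~\ref{thm:blr}, $f(X,\cdot)$ differs from an affine function $\tilde f(X,\cdot)$ on at most a $\delta_X$-fraction of the points. Each of the eleven positions of a random test is uniform in $\Gamma$. So $\tilde f$ fails at most a $12\delta$-fraction of the tests.

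For $\tilde f$ we have $\partial_A(X,\xi)=\ip{A}{S_X}$, for some matrix $S_X$. Let $u(X)$ be the diagonal of $S_X$. Let the first prover answer $X$ with the symbols listed in $u(X)$, and let the second prover answer $Y$ with $P_0u(Y)$. They lose on at least half of the pairs $(X,J)$. For each such pair, one of three cases holds.
\begin{itemize}
\item $S_X\ne u(X)u(X)^{\top}$. Then (T2) fails with probability at least $1/4$, because a nonzero bilinear form over $\F_2$ is nonzero on at least a quarter of the pairs $(p,p')$.
\item $S_X=u(X)u(X)^{\top}$, and $u(X)$ violates one of the equations~\eqref{eq:quadratic}. Then (T3) fails with probability $1/2$.
\item $P_Ju(X)\ne P_0u(X+E_J)$. Then (T4) fails with probability $1/2$.
\end{itemize}
Therefore $12\delta\ge\frac12\cdot\frac14$, and so $\delta\ge1/96$.
\end{proof}

\subsection{Lifting to a Torus}

A shift in $\F_2^m$ is far from order-preserving. We therefore move to a group in which the shifts rarely wrap around. We identify $\Z_L$ with $\{0,\dots,L-1\}$.

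\begin{lemma}\label{lem:torus}
Given a 3CNF formula $\varphi$ of size $n$, one can construct in time $2^{\poly\log n}$ a shift system over $\Z_L^m$, where $m=\poly\log n$, $t=11000\,m$ and $L=10^4\,tm$, all of whose shifts lie in $\{0,\dots,2t-1\}^m$. Its value is $1$ if $\varphi$ is satisfiable, and at most $1-1/200$ otherwise.
\end{lemma}

\begin{proof}
Start from the system of Lemma~\ref{lem:cube}, and regard its shifts as vectors in $\{0,1\}^m$. The new index set consists of all tuples $(r,\tau_1,\dots,\tau_{11})$ with $r\in T$ and $\tau_i\in\{0,\dots,t-1\}^m$. The new shifts are $a_i(r)+2\tau_i$. They are distinct, since they are distinct modulo $2$. The set of accepted answers at $y\in\Z_L^m$ is $\Phi_{r,\,y\bmod2}$, which is well defined because $L$ is even. If $f$ passes all old tests, then $y\mapsto f(y\bmod2)$ passes all new tests.

Conversely, suppose that $f':\Z_L^m\to\{0,1\}$ passes a $\theta$-fraction of the new tests. For a vector $w$, let $[w]\in\{0,1\}^m$ be its residue modulo $2$. Choose $y_0\in\Z_L^m$ uniformly, choose an independent uniform $\tau_v\in\{0,\dots,t-1\}^m$ for each $v\in\F_2^m$, and define
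\[
f(v)=f'\bigl(y_0+[v-y_0]+2\tau_v\bigr).
\]
Let $(r,z)$ be a uniformly random old test, write $a_i=a_i(r)$, and put $y=y_0+[z-y_0]$. Then $y\equiv z\pmod 2$. The vector $[z-y_0]$ is independent of $y_0$, so $y$ is uniform in $\Z_L^m$. Define $\kappa_i\in\{0,1\}^m$ by $[z-y_0]+a_i=[z+a_i-y_0]+2\kappa_i$. Then
\[
f(z+a_i)=f'\bigl(y+a_i+2(\tau_{z+a_i}-\kappa_i)\bigr).
\]
Fix $r$, $z$ and $y_0$. The eleven points $z+a_i$ are distinct, so the vectors $\tau_{z+a_i}-\kappa_i$ are independent. Each is within total variation distance $m/t$ of the uniform distribution on $\{0,\dots,t-1\}^m$. Hence the expected fraction of old tests passed by $f$ is at least $\theta-11m/t=\theta-1/1000$. If $\varphi$ is unsatisfiable, this gives $\theta\le1-1/96+1/1000\le1-1/200$.
\end{proof}

\section{Independent Sets in Monotone Graphs}\label{sec:monotone}

In this section we prove Theorem~\ref{thm:monotone}. Take the shift system of Lemma~\ref{lem:torus}. We again denote its index set by $T$ and its shifts by $a_i(r)$, and we identify $T$ with $[\,|T|\,]$. By repeating every element equally often, we may assume that $|T|$ is large enough for Theorem~\ref{thm:expander}. Let $\psi_1,\dots,\psi_D$ be the resulting partial maps on $T$, and let $\psi_0$ be the identity. Let $K=|T|\cdot L^m$ be the number of tests.

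A \emph{query} is a triple $(r,y,i)$, where $(r,y)$ is a test and $i\in[11]$. It \emph{reads} the point $y+a_i(r)$. For each point $p$ and each pair $(r,i)$, exactly one query reads $p$, namely $(r,p-a_i(r),i)$.

Call $p\in\Z_L^m$ \emph{interior} if all its coordinates are at least $2t$. For an interior point, the subtraction $p-a_i(r)$ does not wrap around. At most a $2tm/L$-fraction of the points are not interior. So at most $22tmK/L\le K/400$ tests read a point that is not interior.

\paragraph{The Graph.}
The vertices of $G$ are the triples $(r,y,\omega)$, where $(r,y)$ is a test and $\omega\in\Phi_{r,y}$. There are at most $2^{11}K$ of them. We order them lexicographically: first by $r$, then by the coordinates of $y$, and then by $\omega$. There are two kinds of edges.
\begin{enumerate}
\item Any two vertices with the same test are adjacent.
\item Let $p$ be an interior point, let $0\le j\le D$, let $r'=\psi_j(r)$ be defined, and let $i,i'\in[11]$. We join
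\[
\bigl(r,\ p-a_i(r),\ \omega\bigr)\quad\text{to}\quad\bigl(r',\ p-a_{i'}(r'),\ \omega'\bigr)
\]
whenever both are vertices and $\omega_i\ne\omega'_{i'}$.
\end{enumerate}
A loop would require $r=r'$, $i\ne i'$ and $a_i(r)=a_{i'}(r)$. Since the shifts are distinct, $G$ has no loops.

\begin{claim}
$G$ is $\Delta$-monotone for an absolute constant $\Delta$.
\end{claim}

\begin{proof}
Group the edges of the first kind by the pair $(\omega,\omega')$, with $\omega<\omega'$. Within a group, both endpoints increase strictly with $(r,y)$.

Group the edges of the second kind by $(j,i,i',\omega,\omega')$. Within a group, an edge is determined by $(r,p)$. We claim that both endpoints increase strictly with $(r,p)$ in the lexicographic order. If $r$ increases, then so does $\psi_j(r)$. If $r$ is fixed and $p$ increases, then the second component of each endpoint is $p$ minus a fixed integer vector, and it increases too. So each group is increasing. The number of groups is at most $2^{22}\bigl(1+121(D+1)\bigr)$.
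\end{proof}

Suppose that $f$ passes all tests. For each test, take the vertex that lists the values of $f$ read by that test. No edge joins two of these vertices, so $\alpha(G)\ge K$. The next claim handles the other case.

\begin{claim}\label{claim:decode}
If $G$ has an independent set $I$ of size $(1-\delta)K$, then some function $f$ fails at most $(\delta+11\delta/c+1/400)K$ tests.
\end{claim}

\begin{proof}
The set $I$ has at most one vertex per test. If $(r,y,\omega)\in I$, we give the query $(r,y,i)$ the \emph{label} $\omega_i$. The remaining $11\delta K$ queries are \emph{unlabeled}.

Fix an interior point $p$, and let $n_p$ be the number of unlabeled queries that read $p$. For $\beta\in\{0,1\}$, let $A_\beta$ be the set of all $r\in T$ for which some query $(r,\cdot,\cdot)$ reads $p$ and has label $\beta$. The edges of the second kind with $j=0$ show that $A_0$ and $A_1$ are disjoint. Choose $\beta$ with $|A_\beta|\le|T|/2$, and set $f(p)=1-\beta$.

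Consider $r'\notin A_\beta$ of the form $r'=\psi_j(r)$ with $r\in A_\beta$. No query $(r',\cdot,\cdot)$ that reads $p$ has label $\beta$. None has label $1-\beta$ either, since otherwise an edge of the second kind would join two vertices of $I$. So all eleven of these queries are unlabeled. By Theorem~\ref{thm:expander} there are at least $c|A_\beta|$ such elements $r'$, which gives $n_p\ge11c|A_\beta|$. Hence at most $11|A_\beta|\le n_p/c$ queries that read $p$ have a label different from $f(p)$.

Define $f$ arbitrarily on the other points. A test can fail only if it has no vertex in $I$, or it reads a point that is not interior, or one of its queries reads an interior point and has a label that differs from $f$. These three cases account for at most $\delta K$, $K/400$ and $\sum_pn_p/c\le11\delta K/c$ tests.
\end{proof}

If $\varphi$ is unsatisfiable, then every function fails at least $K/200$ tests. Claim~\ref{claim:decode} then gives $\delta(1+11/c)\ge1/400$. So $\alpha(G)\le(1-\eta)K$ for $\eta=c/(400(c+11))$. The graph and the partition of its edges are constructed in time $2^{\poly\log n}$. This proves Theorem~\ref{thm:monotone}.

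\section{From Monotone Graphs to Sliding Rectangles}\label{sec:sap}

We now show that \SAP\ encodes the independence number of a monotone graph exactly, up to an additive term of linear size.

\begin{theorem}\label{thm:reduction}
For every $\Delta$ there are a constant $C$ and a polynomial-time algorithm that, given a $\Delta$-monotone graph $G$ on $M$ vertices, computes a uniform \SAP\ instance and an integer $0\le Z\le CM$, such that $\opt=Z+\alpha(G)$. All but at most $C$ rectangles have weight $1$.
\end{theorem}

Let $E_1,\dots,E_\Delta$ be the increasing sets of edges of $G$. Let $G'$ be obtained by replacing each edge $e=(u,v)$ with a path $u,e^1,e^2,e^3,e^4,v$. Each vertex of $G'$ will become a rectangle, called a \emph{wire}, and each edge of $G'$ will become a column.

\subsection{The Layout}

The layout is a sequence of columns, arranged around one \emph{central column}. To its left lie the \emph{left zones} $0,\dots,\Delta$, and to its right lie the \emph{right zones} $0,\dots,2\Delta$. Each zone is divided into \emph{sites} $1,\dots,M$, and each site is a block of consecutive columns. The numbers of both zones and sites increase away from the center. Two consecutive zones on the same side are separated by a single column. These $3\Delta$ columns and the central column are the \emph{guard columns}.

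A wire covers all columns from a site in some left zone $\lambda$ to a site in some right zone $\rho$, including both sites. We say that it \emph{ends} at these two sites, and we call $(\lambda,\rho)$ its \emph{page}. For $u\in[M]$ and $e=(u,v)\in E_i$, the wires are as follows.
\[
\begin{array}{c|c|c|c}
\text{wire}&\text{page}&\text{left site}&\text{right site}\\\hline
u&(0,\,0)&u&u\\
e^1&(0,\,2i-1)&u&u\\
e^2&(i,\,2i-1)&u&u\\
e^3&(i,\,2i)&u&u\\
e^4&(0,\,2i)&v&u
\end{array}
\]
There are $P=4\Delta+1$ pages. Any two wires that are adjacent in $G'$ lie on different pages and end at a common site. Along the path $u,e^1,\dots,e^4,v$, the five common sites lie in left zone $0$, right zone $2i-1$, left zone $i$, right zone $2i$ and left zone $0$. For each edge of $G'$ we put a separate \emph{test column} into its common site. Every site also gets one additional column, so that it is not empty. This completes the layout.

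Since each $E_i$ is increasing, the wires of one page are strictly nested: of any two, the shorter one ends at a site of smaller number on both sides.

Number the pages $1,\dots,P$ in non-increasing order of $\lambda+\rho$. List all wires page by page, and within each page from the longest to the shortest. The $j$th wire in this list gets height $2^{j-1}$. So each wire is higher than all earlier wires together. Let $s=2^{|V(G')|}$; the total height of all wires is $s-1$.

\begin{observation}\label{obs:visible}
Let $x$ be a column in a site at which wire $a$ ends. The other wires on the page of $a$ that cover $x$ have total height at most $h(a)-1$.
\end{observation}

\begin{proof}
The shorter wires of the page do not reach this site. The longer ones precede $a$ in the list.
\end{proof}

\subsection{The Instance}

For $0\le j\le P$, let $g_j=2s(P+j)$. Besides the wires, the instance has three kinds of rectangles.

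\paragraph{The Frame.}
Apply Lemma~\ref{lem:rigid} to the sequence $g_1,2,g_2,2,\dots,2,g_P$. The sum of this sequence is the height $U$ of our strip. We place the resulting rectangles immediately to the left of the layout, and call them the \emph{frame}. The $P-1$ rectangles of height $2$ in its last column are extended to the right across the whole layout. We call them \emph{walls}.

If the entire frame is packed, the walls divide the layout into $P$ horizontal \emph{corridors}, of heights $g_1,\dots,g_P$. Every packed rectangle outside the frame then lies in one corridor. Corridor $j$ is intended for the wires of page $j$.

\paragraph{Fillers.}
For every guard or test column $x$ and every $j\in[P]$, there is a \emph{filler of type $j$} that covers only $x$. Its height is $g_j-r_j(x)$, where the \emph{room} $r_j(x)$ is defined as follows.
\begin{itemize}
\item If $x$ is a guard column, then $r_j(x)$ is the total height of the wires of page $j$ that cover $x$.
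\item Let $x$ be the test column of an edge of $G'$. If one of the two wires of this edge, say $a$, lies on page $j$, then $r_j(x)=s+h(a)-1$. Otherwise $r_j(x)=s-1$.
\end{itemize}
In all cases $0\le r_j(x)<2s$.

\paragraph{Tokens.}
For every test column there is a \emph{token} of height $s$ that covers only this column.

\paragraph{Weights.}
The wires, the tokens and the fillers in test columns are \emph{light}, and have weight $1$. Their number is
\[
W=|V(G')|+(P+1)\,|E(G')|.
\]
The rectangles of the frame and the fillers in guard columns are \emph{heavy}, and have weight $W$. Their number is $H\le5(2P-1)+P(3\Delta+1)$. We set
\[
Z=HW+(P+1)\,|E(G')|+2\,|E(G)|.
\]
Since $|E(G)|\le\Delta M$, we have $H\le C$ and $Z\le CM$ for a constant $C$ that depends only on $\Delta$. For fixed $\Delta$ all heights have $O(M)$ bits, so the construction takes polynomial time.

\subsection{Analysis}

By Claim~\ref{claim:subdivide}, Theorem~\ref{thm:reduction} follows once we prove that
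\begin{equation}\label{eq:opt}
\opt=HW+(P+1)\,|E(G')|+\alpha(G').
\end{equation}

\begin{claim}\label{claim:complete}
For every independent set $I$ of $G'$, the wires of $I$ can be packed together with the frame, all fillers and all tokens.
\end{claim}

\begin{proof}
Pack the frame. For each $j$, stack the wires of $I$ that lie on page $j$ on the floor of corridor $j$, with the longest at the bottom. Since they are nested, those that cover a given column form an initial part of the stack, with no gaps. Place every filler of type $j$ against the ceiling of corridor $j$. In each guard or test column $x$, the stack has height at most $r_j(x)$, so it does not overlap the filler.

Let $x$ be the test column of an edge of $G'$. One of the two wires of this edge, say $a$ on page $j$, is not in $I$. By Observation~\ref{obs:visible}, the stack of corridor $j$ has height at most $h(a)-1=r_j(x)-s$ in column $x$. So the token fits between the stack and the filler.
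\end{proof}

This proves that $\opt$ is at least the right-hand side of~\eqref{eq:opt}. For the other direction, note that a packing that omits a heavy rectangle has weight at most $(H-1)W+W=HW$. So we may fix a packing that contains all heavy rectangles. In particular, the corridors exist.

\begin{claim}\label{claim:fillers}
If all $P$ fillers of a column $x$ are packed, then the filler of type $j$ lies in corridor $j$, for every $j$. Consequently, the other packed rectangles in corridor $j$ that cover $x$ have total height at most $r_j(x)$.
\end{claim}

\begin{proof}
The filler of type $j$ has height greater than $g_j-2s=g_{j-1}$. So it lies in a corridor with number at least $j$. Any two fillers have total height greater than $2g_0=g_P$, so they lie in different corridors. The only injective map from $[P]$ to $[P]$ that never decreases its argument is the identity.
\end{proof}

\begin{claim}\label{claim:wires}
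Every packed wire lies in the corridor of its own page.
\end{claim}

\begin{proof}
Suppose that a wire $a$ on page $(\lambda',\rho')$ lies in corridor $j$, which belongs to a different page $(\lambda,\rho)$. The fillers in guard columns are heavy, so Claim~\ref{claim:fillers} gives $h(a)\le r_j(x)$ for every guard column $x$ covered by $a$.

If $\lambda'>\lambda$, then $a$ covers the guard column $x$ between left zones $\lambda$ and $\lambda+1$. No wire of page $j$ covers $x$, so $r_j(x)=0$, a contradiction. The case $\rho'>\rho$ is symmetric.

In the remaining case $\lambda'+\rho'<\lambda+\rho$. Then all wires of page $j$ precede $a$ in the list, so $h(a)$ exceeds their total height. This total is $r_j(x)$ for the central column $x$, which $a$ covers. This is again a contradiction.
\end{proof}

Call a test column \emph{full} if its $P$ fillers and its token are all packed.

\begin{claim}\label{claim:edge}
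If the test column $x$ of an edge of $G'$ is full, then at most one of the two wires of this edge is packed.
\end{claim}

\begin{proof}
Let $j$ be the corridor that contains the token. By Claim~\ref{claim:fillers}, $r_j(x)\ge s$. So one of the two wires of the edge, say $a$, lies on page $j$, and $r_j(x)=s+h(a)-1$. If $a$ were packed, it would lie in corridor $j$ by Claim~\ref{claim:wires}. Then $a$ and the token would have total height $s+h(a)>r_j(x)$, contradicting Claim~\ref{claim:fillers}.
\end{proof}

Suppose that $b$ test columns are not full. The packed tokens and light fillers then have total weight at most $(P+1)|E(G')|-b$. By Claim~\ref{claim:edge}, the packed wires span at most $b$ edges of $G'$. Removing one endpoint of each such edge leaves an independent set, so at most $\alpha(G')+b$ wires are packed. Adding the weight $HW$ of the heavy rectangles gives the upper bound in~\eqref{eq:opt}. This proves Theorem~\ref{thm:reduction}.

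\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a 3CNF formula $\varphi$, compute $G$ and $K$ by Theorem~\ref{thm:monotone}, and apply Theorem~\ref{thm:reduction} to $G$. This takes quasi-polynomial time. We have $Z\le C'K$, where $C'=2^{11}C$. Let
\[
\eps_0=\frac{\eta}{2(C'+1)}.
\]
If $\varphi$ is unsatisfiable, then every packing has weight at most $Z+K-\eta K$. If $\varphi$ is satisfiable, then $\opt\ge Z+K$, and every $(1-\eps_0)$-approximate packing has weight at least
\[
Z+K-\eps_0(Z+K)\ \ge\ Z+K-\eta K/2.
\]
So such a packing decides whether $\varphi$ is satisfiable. A quasi-polynomial time algorithm, run on an instance of quasi-polynomial size, takes quasi-polynomial time. Hence a $(1-\eps_0)$-approximation in quasi-polynomial time implies $\NP\subseteq\QP$.
\end{proof}

The same construction limits the PTAS for \UFP~\cite{GMW22}. In \UFP\ \emph{with $P$ resources}, we are given capacities $g_1,\dots,g_P$, and each selected rectangle is assigned to one resource. In every column, the rectangles assigned to resource $j$ must have total height at most $g_j$. There is no contiguity requirement.

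\begin{corollary}
There is a constant $P$ such that \UFP\ with $P$ resources has no QPTAS, unless $\NP\subseteq\QP$.
\end{corollary}

\begin{proof}
Remove the frame, count only the guard fillers in $H$, and treat corridor $j$ as resource $j$. The packing in Claim~\ref{claim:complete} gives a feasible assignment. The proofs of Claims~\ref{claim:fillers}--\ref{claim:edge} use only the total height in each column of each corridor. So~\eqref{eq:opt} still holds, and the proof of Theorem~\ref{thm:main} applies unchanged.
\end{proof}

\appendix
\section{Proofs Omitted from Section~\ref{sec:prelim}}

\subsection{Proof of Claim~\ref{claim:subdivide}}

Let $I$ be independent in $G$, and consider the path $u,e^1,\dots,e^4,v$ that replaces an edge. If $v\notin I$, add $e^2$ and $e^4$ to $I$. Otherwise $u\notin I$, and we add $e^1$ and $e^3$. Doing this for every edge gives an independent set of $G'$ of size $|I|+2|E(G)|$.

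Conversely, let $I'$ be independent in $G'$, and let $b$ be the number of edges of $G$ with both endpoints in $I'$. The set $I'$ contains at most two inner vertices of each path, and at most one for each of these $b$ edges. It contains at most $\alpha(G)+b$ vertices of $G$, since removing one endpoint of each of the $b$ edges leaves an independent set of $G$. So $|I'|\le(2|E(G)|-b)+(\alpha(G)+b)$.\qed

\subsection{Proof of Lemma~\ref{lem:rigid}}

We use induction on $r$. In every column of the construction, the rectangles that cover it have total height exactly $U$. So in a packing of all rectangles each column is completely filled. If some rectangles end and others begin between two consecutive columns, then the new ones fill exactly the vertical range vacated by the old ones.

For $r\le2$, take one column with $r$ rectangles.

For $r\ge3$, start from the construction for the sequence
\[
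h_1,\ \dots,\ h_{r-3},\ \ h_{r-2}+1,\ \ h_{r-1}+h_r-1,
\]
which has $r-1$ terms. Let $A$ and $B$ be the rectangles for its last two terms. We append three columns. In each of them, all rectangles of the previous column continue, with the following exceptions.
\begin{enumerate}
\item In the first, $A$ is replaced by rectangles $A'$ and $A''$, of heights $h_{r-2}$ and $1$.
\item In the second, $B$ is replaced by rectangles $B''$ and $B'$, of heights $h_{r-1}-1$ and $h_r$.
\item In the third, $A''$ and $B''$ are replaced by one rectangle $N$, of height $h_{r-1}$.
\end{enumerate}
This adds five rectangles. A packing of the old rectangles extends to the new ones: in the range occupied by $A$ and $B$, use the order $A',A'',B'',B'$, starting from the side of $A$.

Now consider any packing of all rectangles. By induction, $A$ and $B$ are the last two rectangles of their column, in one of the two directions. The rectangles $A'$ and $A''$ fill the range of $A$, and $B'$ and $B''$ fill the range of $B$. The single rectangle $N$ fills the ranges of $A''$ and $B''$, so these two ranges are adjacent. They must therefore meet at the common boundary of $A$ and $B$. Hence the last column ends with $A',N,B'$ in this order, and we take these to be $R_{r-2},R_{r-1},R_r$.\qed

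\end{document}
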